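\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}

\title[Bers boundary groups and rational maps]{Orbit equivalence between Bers boundary groups and rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
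We determine which torsion-free Kleinian groups on the boundary of a Bers slice are topologically orbit equivalent, on their limit sets, to a rational map on its Julia set. They are exactly the geometrically finite groups in which at most one pinched curve is non-separating, and the map can be taken to be a hyperbolic polynomial. Among geometrically finite Bers boundary groups, the dual graph of the pinched curves is a complete invariant of orbit equivalence. Groups without parabolics, on the other hand, are orbit equivalence rigid. When all pinched curves separate, we mate the group conformally with polynomials, for surfaces of any genus and with any number of punctures.
\end{abstract}

\maketitle

\section{Introduction}

Fatou noticed that Julia sets of rational maps resemble limit sets of Kleinian groups, and hoped for a theory containing both \cite{Fat29}. Sullivan's dictionary \cite{Sul85} turned the resemblance into a method. Direct links came later, through the correspondences of Bullett, Penrose and Lomonaco \cite{BP94,BL20}, and through equivariant homeomorphisms between limit sets of reflection groups and Julia sets of anti-rational maps \cite{LLM22}.

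A map cannot be conjugate to a group, so Mj and Mukherjee \cite{MM23} proposed to compare orbits. A rational map $R$, always of degree at least two, is \emph{orbit equivalent} to a Kleinian group $\Gamma$ if some homeomorphism from the Julia set $\JJ(R)$ to the limit set $\Lambda(\Gamma)$ carries every grand orbit onto a $\Gamma$-orbit. These are the `dynamically natural' homeomorphisms of \cite[\S7]{MM23}. Orbit equivalence between two groups is defined in the same way. The first two parts of the guiding question of that paper can be put as follows.

\begin{qn}[{\cite[Question 1.2]{MM23}}]\label{q-main}
Which groups in the closure of a Bers slice are orbit equivalent to a rational map? When can such an equivalence be used to mate the group conformally with a rational map?
\end{qn}

The question was asked for maps with a completely invariant, simply connected Fatou component. We allow all rational maps. \emph{All groups in this paper are torsion-free.}

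\smallskip
\noindent\emph{The group side.} Let $\Gamma_0$ be a Fuchsian lattice and $\Sigma=\D/\Gamma_0$. A \emph{Bers boundary group} is a group $\Gamma$ on the boundary of the Bers slice of some such $\Gamma_0$. Its accidental parabolics are represented by a possibly empty system $\CC$ of disjoint simple closed curves on $\Sigma$, the \emph{pinched curves}. If $\Gamma$ is geometrically finite, then $\CC\neq\emptyset$. In that case the \emph{dual graph} $\GG(\Gamma)$ has a vertex for each component of $\Sigma\setminus\CC$ and an edge for each curve of $\CC$. It is a tree exactly when all pinched curves separate $\Sigma$, that is, when the nodal surface is of \emph{compact type}. It is a tree with one loop attached exactly when a single pinched curve is non-separating.

\smallskip
\noindent\emph{Earlier work.} In \cite{MM23}, orbit equivalences and matings were constructed for quasi-Fuchsian punctured sphere groups, and for the boundary groups obtained by pinching curves from a finite list on a punctured sphere. The negative results there concern only maps induced by a given circle map.

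Luo, Mj and Mukherjee \cite{LMM26a} showed that, for closed $\Sigma$, every geometrically finite Bers boundary limit set is quasiconformally equivalent to $\JJ(z^2-3/4)$. These equivalences are not required to respect orbits. In \cite{LMM26b} they constructed orbit equivalent circle coverings for all punctured surfaces. They also mated Bers boundary groups of closed surfaces with polynomials, as multivalued dynamical systems, using circle maps that are orbit equivalent to $\Gamma_0$ on a set of full measure. Matings for Bers boundaries of punctured surfaces of positive genus were left open there.

\smallskip
Our main result answers the first part of Question \ref{q-main} on every Bers boundary.

\begin{thmx}\label{thmA}
For a Bers boundary group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is orbit equivalent to a rational map.
\item $\Gamma$ is orbit equivalent to a hyperbolic postcritically finite polynomial.
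\item $\Gamma$ is geometrically finite, and at most one of its pinched curves is non-separating.
\end{enumerate}
\end{thmx}

For example, $z^2-1$ is orbit equivalent to $\Gamma$ exactly when $\Gamma$ is geometrically finite and $\CC$ is a single non-separating curve, whatever the type of $\Sigma$. Pinching two non-separating curves on a closed surface gives a limit set that is quasiconformally a Julia set, but a group that is orbit equivalent to no rational map. Inside the slice there is no obstruction (Remark \ref{rmk-interior}).

Geometrically finite Bers boundary limit sets are all homeomorphic. Their orbit relations forget the genus and the punctures, and remember the dual graph.

\begin{thmx}\label{thmB}
Two geometrically finite Bers boundary groups, possibly of different surfaces, are orbit equivalent if and only if their dual graphs are isomorphic.
\end{thmx}

We turn to matings. Call a self-map of $\Lambda(\Gamma)$ \emph{of finite type} if, on each Jordan curve in $\Lambda(\Gamma)$, it is given by elements of $\Gamma$ on finitely many arcs, and if a single element suffices on all but finitely many of these curves. Let $\HH_D$ be the hyperbolic component of $z^D$ among polynomials of degree $D$.

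\begin{thmx}\label{thmC}
A Bers boundary group $\Gamma$ admits an orbit equivalence $h:\JJ(R)\to\Lambda(\Gamma)$ with $A=hRh^{-1}$ of finite type if and only if $\Gamma$ is geometrically finite and all its pinched curves separate. In that case $h$ and $R$ can be chosen so that the canonical extension of $A$ is conformally mateable with every polynomial in $\HH_D$, where $D=\deg R$.
\end{thmx}

Finite type is weaker than the condition in \cite{MM23}, where finitely many M\"obius pieces cover the whole limit set. The resulting matings have the same form as there: they are single-valued holomorphic maps on the complement of finitely many closed polygons.

The geometrically infinite case of Theorem \ref{thmA} follows from a stronger statement.

\begin{thmx}\label{thmD}
Let $\Gamma$ be a geometrically infinite Bers boundary group.
\begin{enumerate}
\item If $\Gamma$ contains a parabolic, then $\Lambda(\Gamma)$ is not homeomorphic to the Julia set of any rational map.
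\item Otherwise, no continuous self-map of $\Lambda(\Gamma)$ has the $\Gamma$-orbits as its grand orbits, and every orbit equivalence between $\Gamma$ and a faithful action of a group by homeomorphisms is a conjugacy.
\end{enumerate}
\end{thmx}

Section \ref{sec-trees} describes limit sets. Section \ref{sec-gauss} shows that an orbit equivalence between power maps can merge prescribed grand orbits. This is what lets one non-separating curve through. Section \ref{sec-cusps} supplies a circle map for each component of $\Sigma\setminus\CC$, and Section \ref{sec-comb} assembles these maps along the dual graph. The obstructions are in Section \ref{sec-obs} and the matings in Section \ref{sec-mate}.

In this subject, the idea of altering a map on a subinterval without changing its grand orbits comes from \cite[Lemma 8.6]{MM23}, and acceleration of Markov maps is used in \cite{LMM26b}. Our moves are ordered relatives of those used for flow equivalence of shifts \cite{Fra84}. The proof of Theorem \ref{thmD}(2) is a connectedness argument in the manner of Fisher and Whyte \cite{FW03}.

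\section{Limit sets and trees of circles}\label{sec-trees}

\subsection{Trees of circles}
Let $X$ be a locally connected continuum which is the boundary of a simply connected domain $\Omega_\infty\subset\Chat$. The Riemann map extends to the \emph{Carath\'eodory loop} $\bS^1\to X$. The components of $X\setminus\{x\}$ correspond bijectively to the arcs complementary to the fibre over $x$. The components of $\Chat\setminus X$ other than $\Omega_\infty$ are Jordan domains. Their boundaries, which we call \emph{circles}, are the only Jordan curves in $X$. Two circles share at most one point, and such a point is a \emph{node}.

\begin{defn}
$X$ is a \emph{tree of circles} if the union of the circles is dense in $X$, the nodes are dense in each circle, each node lies on exactly two circles, and the graph $\TT(X)$ with circles as vertices and nodes as edges is connected.
\end{defn}

The graph $\TT(X)$ is then a tree. It is the contact tree of \cite{LMM26a}.

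\begin{lemma}\label{lem-limbs}
In a tree of circles $X$, the complement of a node $p$ has two components, one for each side of $p$ in $\TT(X)$. Call their closures the \emph{limbs} at $p$. For each $\epsilon>0$, only finitely many nodes have both limbs of diameter greater than $\epsilon$.
\end{lemma}

\begin{proof}
Put $K=\Chat\setminus\Omega_\infty$. If the two disks at $p$ lay in one component of $K\setminus\{p\}$, some Jordan curve in $K$ would pass through both. Its inside would be a connected subset of $\operatorname{int}K$ meeting both disks, which is absurd. The circles on one side of $p$ have connected union after $p$ is removed, and every component of $X\setminus\{p\}$ is open and so meets a circle. This proves the first claim.

Thus the fibres over the nodes span disjoint chords of the disk. If the second claim failed, infinitely many of these chords would converge from one side to a non-degenerate chord. Its endpoints have a common image $x$. The image of the arc on its other side contains a component of $X\setminus\{x\}$, and hence meets a circle. That circle would be separated from some other circle by infinitely many nodes, a contradiction.
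\end{proof}

Fix a \emph{base node} $p_0$. The \emph{root} $p(C)$ of a circle $C$ is its node nearest to $p_0$ in $\TT(X)$. The other circles meeting $C$ outside its root are its \emph{children}. Let $L_C$ be the limb at $p(C)$ containing $C$. By Lemma \ref{lem-limbs} the diameters of the $L_C$ tend to zero, so $L_C$ is the union of $C$ and the limbs of its children. This has the following consequences.
\begin{enumerate}
\item[(T1)] The points that lie on no circle correspond bijectively to the rays $C_1,C_2,\dots$ in $\TT(X)$ issuing from $p_0$, the point being $\bigcap L_{C_i}$. We call them \emph{ends}.
\item[(T2)] An isomorphism $\TT(X)\to\TT(X')$, together with compatible homeomorphisms between corresponding circles, extends to a homeomorphism $X\to X'$.
\item[(T3)] The largest number of arcs meeting only in a common endpoint $x$ is $1$ at an end, $4$ at a node, and $2$ elsewhere. Every arc contains a subarc of a circle.
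\end{enumerate}
For the last assertion, note that the interior of an arc contains no end. So the arc meets some circle in two points, and follows that circle between them.

\subsection{Bers boundary groups}
Let $\Gamma$ be a Bers boundary group, with limit set $\Lambda$ and invariant component $\Omega_\infty$. We use the following known facts. See \cite{Ber70,Mas70,Bon86} for the structure theory. For the theorems of Mj on Cannon--Thurston maps, see \cite{Mj14} and the summary in \cite[Theorem 2.14]{MM23}.
\begin{enumerate}
\item[(K1)] Each component of $\Sigma\setminus\CC$ is either degenerate, and carries an ending lamination, or is uniformized by a quasidisk component of the domain of discontinuity. All components other than $\Omega_\infty$ arise in this way. The group is geometrically finite exactly when no component of $\Sigma\setminus\CC$ is degenerate.
\item[(K2)] $\Lambda=\partial\Omega_\infty$ is locally connected. Its Carath\'eodory loop, the Cannon--Thurston map, identifies the endpoints of each lift of a pinched curve or of a leaf of an ending lamination. If $\Gamma$ has no parabolics, every non-trivial fibre is the set of ideal points of a leaf or of a complementary ideal polygon.
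\item[(K3)] If $\Gamma$ is geometrically finite, then $\Lambda$ is a tree of circles and $\TT(\Lambda)/\Gamma=\GG(\Gamma)$. The stabilizer of a node is a cyclic parabolic group that preserves both circles through it.
\end{enumerate}

\section{Gauss maps and flexibility on the circle}\label{sec-gauss}

Write $m_d(t)=dt$ on $\T=\mathbb R/\mathbb Z$, where $d\ge2$. The aim of this section is the following theorem. Its point is that $\lambda$ and $\lambda'$ need not be injective.

\begin{theorem}\label{thm-flex}
Let $\Phi,\Phi'$ be sets of fixed points of $m_d,m_{d'}$, and let $\lambda:\Phi\to S$ and $\lambda':\Phi'\to S$ be surjections. For $s\in S$, let $Q_s$ be the union of the grand orbits of the points of $\lambda^{-1}(s)$, and define $Q'_s$ likewise. If $\lambda(a)=\lambda'(a')$, there is an increasing homeomorphism $\T\setminus\{a\}\to\T\setminus\{a'\}$ that carries $Q_s\setminus\{a\}$ onto $Q'_s\setminus\{a'\}$ for every $s$, and every remaining grand orbit onto a grand orbit.
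\end{theorem}

We shall also need a simpler statement.

\begin{lemma}\label{lem-homog}
For any $a,b\in\T$ there is an increasing homeomorphism $\T\setminus\{a\}\to\T\setminus\{b\}$ that keeps each point in its grand orbit under $m_d$.
\end{lemma}

\begin{proof}
Tile both open intervals by bi-infinite sequences of intervals of the form $[j/d^n,(j+1)/d^n]$, and match the tiles by affine maps.
\end{proof}

The next device is used here and in Section \ref{sec-cusps}. Let $\tau,\tau'$ be increasing embeddings of a compact interval $J$ into itself, with $\tau(J)$ to the left of $\tau'(J)$. Choose fixed points $r$ of $\tau$ and $r'$ of $\tau'$. The \emph{hinge map} equals $\tau$ to the left of $r$, the identity on $[r,r']$, and $\tau'$ to the right of $r'$. It is a homeomorphism from $J$ onto the convex hull of $\tau(J)\cup\tau'(J)$.

\subsection{Gauss maps}
A \emph{pattern} is a countable closed set $W\subset[0,1]$ containing $0$, $1$ and at least one more point, together with a colouring of $W^\circ=W\cap(0,1)$. The components of $(0,1)\setminus W$ are its \emph{gaps}. Let $T$ map each gap onto $(0,1)$ by an increasing homeomorphism. A point is \emph{terminating} if its orbit reaches $W^\circ$, and it then inherits the colour of the point reached. We call $T$ a \emph{Gauss map} if the terminating points are dense. This holds when $T$ is affine on each gap.

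The \emph{classes} of $T$ are the grand orbits of non-terminating points and, for each colour, the set of terminating points of that colour. Terminating points are ordered lexicographically by their itineraries. Hence Gauss maps whose patterns are isomorphic as coloured ordered sets are conjugate. We write $W\simeq W'$ if an increasing homeomorphism carries the classes of a Gauss map for $W$ to those of a Gauss map for $W'$ and preserves colours.

For a gap $a$, let $\tau_a:(0,1)\to a$ be the inverse branch of the affine Gauss map. For a word $u=a_1\cdots a_n$, put $\tau_u=\tau_{a_1}\circ\dots\circ\tau_{a_n}$ and $I_u=\tau_u((0,1))$.

Call $W$ \emph{admissible} if its first points form an infinite increasing sequence $0=w_0<w_1<\cdots$, its last points form an infinite decreasing sequence starting at $1$, and all points of $W^\circ$ in these two sequences have a distinguished colour $0$.

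\begin{lemma}[Acceleration]\label{lem-acc}
Let $b$ be a gap of $W$ with closure in $(0,1)$, and let $r$ be the fixed point of $\tau_b$. Put
\[
W_b=\{0,1,r\}\cup\bigcup_{n\ge0}\tau_b^n(W^\circ).
\]
Give $\tau_b^n(w)$ the colour of $w$, and give $r$ any colour. The affine Gauss maps of $W$ and $W_b$ have the same classes, except that the grand orbit of $r$ receives the colour of $r$. If $W$ is admissible, or is finite with only the colour $0$, then $W_b$ is admissible.
\end{lemma}

\begin{proof}
The gaps of $W_b$ are the intervals $\tau_b^n(a)$ with $a\ne b$, and there the new map is $T^{n+1}$. So the new orbit of a point consists of the point and those members of its old orbit that follow a visit to a gap other than $b$. This gives the first claim. To the left of $r$, the pattern $W_b$ repeats the part of $W$ to the left of $b$ infinitely often, and similarly on the right. This gives the second.
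\end{proof}

\begin{lemma}[Insertion]\label{lem-ins}
Let $W$ be admissible, and let $c$ be its second or its second to last gap. If every colour of a pattern $W'$ occurs in $W$, then $W\simeq W\cup\tau_c(W')$.
\end{lemma}

\begin{proof}
Let $T$ be the affine Gauss map of $W$. Call a word $u$, and the interval $I_u$, \emph{free} if $u$ does not contain $c$. Let $\approx$ be the equivalence relation generated by $x\approx\tau_a(x)$ for $a\neq c$.

\smallskip\noindent\textbf{Step 1: Placing $W'$.}
Let $Y$ be the set of points $\tau_u(w)$, where $u$ is free and $w\in W^\circ$ is not an endpoint of $c$. Free intervals shrink to each point of $Y$ from both sides. Indeed, on a given side of $w$, either gaps accumulate, or there is an adjacent gap $a\ne c$ and we can use the intervals $I_{af\cdots f}$, with $f$ the first or the last gap. Free intervals also shrink to $0$ and to $1$, and each of them contains points of $Y$ of every colour of $W$.

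So $Y$ is a countable dense linear order without endpoints in which each colour is dense, and its order topology is its subspace topology. Enlarge $(W')^\circ$ to a countable subset of $(0,1)$ coloured so that every colour of $W$ is dense. Back-and-forth gives a colour-preserving order isomorphism of this set onto $Y$. It is continuous, also at $0$ and $1$. The image of $W'$ is therefore a closed set $W^*\subset Y\cup\{0,1\}$, isomorphic to $W'$ as a pattern.

\smallskip\noindent\textbf{Step 2: For each gap $I$ of $W^*$ there is an increasing homeomorphism $\theta_I:I\to(0,1)$ with $\theta_I(x)\approx x$.}
Choose adjacent gaps $a<b$ of $W$, different from $c$, with common endpoint $z$. By Step 1, $I$ contains a bi-infinite increasing sequence of disjoint free intervals $I_{u_n}$ tending to its two ends. Put $x_n=\tau_{u_n}(z)$. The interval $[x_n,x_{n+1}]$ begins with $I_{u_nb}$ and ends with $I_{u_{n+1}a}$. The corresponding hinge map $[0,1]\to[x_n,x_{n+1}]$ keeps each interior point in its $\approx$-class.

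The same construction in $(0,1)$ gives points $x'_n\approx z\approx x_n$. Let $\theta_I$ map $[x_n,x_{n+1}]$ to $[x_n',x'_{n+1}]$ by the inverse of one hinge map followed by the other.

\smallskip\noindent\textbf{Step 3: The new map.}
Put $T'=T$ outside $c$, and $T'=\theta_I\circ T$ on $\tau_c(I)$. Its pattern is $W\cup\tau_c(W^*)$. If $y\approx y'$, then either both $T$-orbits enter $c$, and first do so at the same point, or neither does, and $y,y'$ lie in one class of $T$.

Let $x\in c$. If $T(x)\in W^*$, then $x$ terminates under both maps, with the same colour and without returning to $c$. Otherwise $T'(x)\approx T(x)$. Hence $T$ and $T'$ have the same first entry and first return maps to $c$. So they define the same classes on points that visit $c$ infinitely often. After a last visit to $c$, the two orbits continue from $\approx$-equivalent points, under the same map. So $T$ and $T'$ have the same terminating points, colours and classes. In particular $T'$ is a Gauss map.
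\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flex}]
First, any two admissible patterns $W,W'$ with the same colours satisfy $W\simeq W'$. Insert $W'$ in the second gap of $W$. Adding or removing finitely many initial gaps does not change an admissible pattern up to isomorphism. So the result is isomorphic to $W'$ followed by $W$, joined at a point of colour $0$. Inserting $W$ in the second to last gap of $W'$ gives the same pattern, and Lemma \ref{lem-ins} applies to both.

Rotation by a fixed point commutes with $m_d$, so assume $a=a'=0$, and let $\lambda(a)$ be the colour $0$. On $(0,1)$, the map $m_d$ is the affine Gauss map of $\{j/d\}$. If $d=2$, use $\{0,\frac14,\frac12,1\}$ instead. Its Gauss map deletes an initial binary block $00$, $01$ or $1$, and it has the same classes because every digit $1$ ends a block.

Apply Lemma \ref{lem-acc} in turn to the gaps containing the non-zero points of $\Phi$, colouring these points by $\lambda$. Apply it once more to a further gap, and give that fixed point a new colour $*$. The result is an admissible pattern with colours $S\cup\{*\}$. Its classes are the sets $Q_s\setminus\{0\}$ and the remaining grand orbits, one of which is coloured $*$. Do the same for $d'$ and use the first paragraph.
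\end{proof}

\section{Mateable maps with fixed cusps}\label{sec-cusps}

A \emph{mateable map} for a Fuchsian lattice $H$ \cite[Definition 2.12]{MM23} is an expansive covering $A$ of $\bS^1$, of degree at least two, with three properties. It agrees with elements of $H$ on the arcs of a finite Markov partition. Its grand orbits are the $H$-orbits. At each periodic break-point its two one-sided multipliers are equal.

Orbit equivalent Markov coverings for all punctured surfaces were first obtained in \cite[Theorem B]{LMM26b}. We need the cusps to be fixed, and give a different construction that ensures this.

\begin{prop}\label{prop-vertex}
Every torsion-free non-cocompact lattice $H$ has a mateable map with a fixed point in each $H$-orbit of parabolic points.
\end{prop}

In genus zero, the higher Bowen--Series map has this property \cite[\S4.1]{MM23}. Assume from now on that $\D/H$ has positive genus and cusps $1,\dots,k$, with indices taken modulo $k$. The \emph{type} of a parabolic point is its cusp. A \emph{germ} is a one-sided germ of $\bS^1$ at a point.

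\subsection{Markov systems}
Choose disjoint arcs $\epsilon_i$ from cusp $i$ to cusp $i+1$ whose union does not separate the surface. Add further arcs so as to cut the surface into a single ideal polygon $\Pi$, which has at least four sides. Each side $s$ cuts off an arc $J_s\subset\bS^1$, oriented counterclockwise. The side pairing $g_s$ maps $J_s$ onto the union of the arcs $J_t$ with $t\ne\bar s$, where $\bar s$ is the side paired with $s$. Let $e_i$ be an arc $J_s$, with $s$ over $\epsilon_i$, that runs from type $i$ to type $i+1$.

A \emph{system} consists of some of the arcs $J_s$, called \emph{letters}, including all the $e_i$, and a map $T$. Each letter is divided at parabolic points into finitely many, and at least two, \emph{branches}. The map $T$ sends each branch onto a letter by an increasing homeomorphism made of finitely many elements of $H$. We require the following.
\begin{enumerate}
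\item[(S1)] The directed graph with letters as vertices and branches as edges is strongly connected.
\item[(S2)] From a letter whose left end has type $i$, following first branches leads to $e_i$ after one or more steps. From a letter whose right end has type $i$, following last branches leads to $e_{i-1}$ after one or more steps.
\item[(S3)] Every type occurs at a division point inside $e_1$.
\item[(S4)] For each germ $\xi$, consider the pairs $(\gamma,J)$ with $\gamma\in H$ and $\gamma\xi$ in the letter $J$. The self-map of this set induced by $T$ has a connected graph.
\end{enumerate}

The Bowen--Series map \cite{BS79}, given by $T=g_s$ on $J_s$, is a system. Condition (S1) is clear, and (S2) holds because first branches, and last branches, follow the vertex cycles of $\Pi$. The division points in $e_1$ correspond to all vertices of $\Pi$ except the ends of one side over $\epsilon_1$. If $k\geq2$, these two ends have different types and each type occurs at least twice on $\Pi$. So (S3) holds, as it plainly does for $k=1$. For (S4), the pairs are indexed by $\gamma\in H$. For every $s$, either $\gamma\xi$ lies in $J_s$ or $g_s\gamma\xi$ lies in $J_{\bar s}$. So the graph contains the Cayley graph of $H$.

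A \emph{string} is a concatenation of letters with matching types at the junctions. Let $\BB$ be a set of branches. Two intervals, each a finite concatenation of subarcs of letters, are \emph{$\BB$-equivalent}, written $\cong$, if they are related by an increasing homeomorphism with finitely many pieces, each a composition of the maps $T|_b$, $b\in\BB$, and their inverses.

\begin{lemma}\label{lem-strings}
Suppose $\BB$ contains all first and last branches and all branches in $e_1$, and that its graph is strongly connected. Then any two strings with the same types at their ends are $\BB$-equivalent.
\end{lemma}

\begin{proof}
A \emph{copy} of a letter is an interval mapped onto it by a composition of branches in $\BB$. Put $J=e_1$. Suppose a subinterval $I$ of a letter begins and ends with non-overlapping copies of $J$. Then $I\cong J$. Indeed, every letter has a copy in $J$, so we may assume $I\subset J$ and use a hinge map.

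For each type $i$, fix an initial segment $\alpha_iJ$ of $e_i$ that ends with a copy of $J$, and a final segment $J\beta_i$ of $e_{i-1}$ that begins with one. Consider a letter from type $i$ to type $j$. By (S2), its first branch begins with a copy of $e_i$ and its last branch ends with a copy of $e_{j-1}$. By the first paragraph, the letter is equivalent to $\alpha_iJ\beta_j$.

By (S2) and (S3), $J$ contains a copy of $e_{j-1}$ immediately followed by a copy of $e_j$. The first paragraph then gives $J\beta_j\alpha_jJ\cong J$. Hence every string from type $i$ to type $j$ is equivalent to $\alpha_iJ\beta_j$.
\end{proof}

\subsection{Eliminating letters}
\begin{proof}[Proof of Proposition \ref{prop-vertex}]
Let $L$ be a letter of a system, other than the $e_i$. Call a branch in $L$ that maps onto $L$ a \emph{loop}, and let $\BB$ consist of all other branches of the system. By (S2), no loop is a first or last branch. So Lemma \ref{lem-strings} gives a $\BB$-equivalence $\theta$ from $L$ to a string of the $e_i$.

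Replace $T$ by $\theta\circ T$ on each loop, and subdivide accordingly. The branches in $\BB$ are unchanged, so (S1)--(S3) persist. In the graph of (S4), an edge from $v$ to $Tv$ is replaced by one from $v$ to $\theta Tv$, and $\theta Tv$ is joined to $Tv$ by unchanged edges. So (S4) persists too.

Now $L$ has no loops. Compose each branch that maps onto $L$ with $T$, subdivide, and discard $L$. This preserves (S1)--(S4). In (S4) it contracts the edges issuing from the discarded vertices.

Repeating this, we reach a system whose only letters are $e_1,\dots,e_k$. Glue them into a circle. Since $T$ preserves types, it is a covering of this circle that fixes the $k$ junctions, and its degree $d$ is at least two. Apply Lemma \ref{lem-strings} to the original system. It identifies $\bS^1$, cut at a vertex of $\Pi$ of type $1$, with $e_1\cdots e_k$, using finitely many elements of $H$. Let $A$ be the resulting covering of $\bS^1$. It is piecewise in $H$ and has a fixed point of each type.

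Write $A_\xi\in H$ for the piece of $A$ at a germ $\xi$. Condition (S4) says that the map
\[
f_\xi:H\to H,\qquad f_\xi(\gamma)=A_{\gamma\xi}\,\gamma,
\]
has a connected graph. In particular, grand orbits are $H$-orbits. So all parabolic points land on the $k$ fixed points above.

The covering $A$ is semi-conjugate to $m_d$ by a monotone map, and sends fibres homeomorphically onto fibres. A non-degenerate fibre would contain a parabolic point, and so would land on an invariant fibre. In that fibre, all parabolic points would be among the $k$ fixed points, which is absurd. Hence $A$ is conjugate to $m_d$.

Let $x$ have non-trivial stabilizer $\langle g\rangle$, and let $\xi$ be a germ at $x$. Then $f=f_\xi$ commutes with right multiplication by $g$. By connectedness,
\[
f^m(1)=f^n(g)=f^n(1)g
\]
for some $m,n$, and $m\neq n$ because $g\ne1$. So $x$ is preperiodic. Each break-point of $A$ has non-trivial stabilizer. The forward orbits of the break-points, together with their first preimages, therefore define a Markov partition.

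Finally, suppose $x$ has period $N$, with return germ $f^N(1)=g^j$. Then $N$ divides $m-n$, and the displayed equation gives $g=g^{j(m-n)/N}$. So $j=\pm1$. If $g$ is hyperbolic, both return germs at $x$ must be the generator for which $x$ is repelling. If $g$ is parabolic, both multipliers equal $1$. Thus $A$ is mateable.
\end{proof}

\section{Orbit equivalences for geometrically finite groups}\label{sec-comb}

We now put groups and polynomials in a common form, and show that only the underlying graph matters.

\subsection{Presentations}
Let $\GG$ be a finite connected graph with at least one edge. Let $E(v)$ be the set of edges at $v$, a loop being counted once. \emph{Vertex data} consist, for each $v$, of an integer $d_v\ge2$, a set $\Phi_v$ of fixed points of $m_{d_v}$, and a surjection $\lambda_v:\Phi_v\to E(v)$.

\begin{defn}
Let $X$ be a tree of circles with a base node and an equivalence relation. A \emph{presentation} over $\GG$ consists of vertex data and, for each circle $C$, a vertex $v(C)$ and an orientation-preserving homeomorphism $\kappa_C:C\to\T$, subject to the following.
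\begin{enumerate}
\item[(P1)] $\kappa_C$ maps the nodes of $C$ onto the union of the grand orbits of $\Phi_{v(C)}$, and maps $p(C)$ into $\Phi_{v(C)}$. For a node $q\in C$, let $a_C(q)$ be the fixed point on which $\kappa_C(q)$ lands.
\item[(P2)] If $C$ and $C'$ meet at $q$, then $\lambda_{v(C)}(a_C(q))=\lambda_{v(C')}(a_{C'}(q))$. This edge, the \emph{label} of $q$, joins $v(C)$ to $v(C')$. Moreover $a_{C'}(q)$ is determined by $v(C)$ and $a_C(q)$.
\item[(P3)] Two points are equivalent exactly in the following cases. They are nodes with the same label. Or they are non-nodes on circles with the same vertex, and their $\kappa$-images lie in one grand orbit. Or they are ends whose itineraries are tail equivalent.
\end{enumerate}
Here the \emph{itinerary} of the end with ray $(C_i)$ is the sequence
\[
\big(v(C_i),\ \kappa_{C_i}(p(C_i)),\ \kappa_{C_i}(p(C_{i+1}))\big)_{i\ge1}.
\]
Two sequences are \emph{tail equivalent} if they agree after deleting initial segments, possibly of different lengths.
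\end{defn}

\begin{prop}\label{prop-comb}
Suppose $X$ and $X'$ have presentations over the same graph, and that their base nodes have the same label. Then some homeomorphism $h:X\to X'$ carries classes onto classes. If the vertex data agree and each $\lambda_v$ is injective, we can arrange that $\kappa'_{h(C)}\circ h=\kappa_C$ for every circle $C$.
\end{prop}

\begin{proof}
For each $v$, choose $b_v\in\Phi_v$ and $b'_v\in\Phi'_v$ with the same label. Theorem \ref{thm-flex} gives $\varphi_v:\T\setminus\{b_v\}\to\T\setminus\{b'_v\}$. For $a\in\Phi_v$, Lemma \ref{lem-homog} gives $\psi_{v,a}:\T\setminus\{a\}\to\T\setminus\{b_v\}$. For a circle $C$ of $X$, with $v=v(C)$ and $a=\kappa_C(p(C))$, put $\chi_C=\psi_{v,a}\circ\kappa_C$. Define $\chi'$ on the circles of $X'$ in the same way.

Match the circles through the two base nodes so that their vertices agree. Whenever $C$ is matched with $C'$, both with vertex $v$, put
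\[
h=(\chi'_{C'})^{-1}\circ\varphi_v\circ\chi_C\ \text{ on } C\setminus\{p(C)\},\qquad h(p(C))=p(C').
\]
This homeomorphism $C\to C'$ takes nodes onto nodes and preserves labels. Match the child at $q$ with the child at $h(q)$. By (P2) they have the same vertex, so the construction continues. By (T2) we obtain a homeomorphism $h:X\to X'$. By (P3) it respects equivalence between points on circles.

Define the \emph{code} of an end as the sequence $\big(v(C_i),\chi_{C_i}(p(C_{i+1}))\big)_i$. The map $h$ changes codes term by term through the bijections $\varphi_v$, so it preserves their tail equivalence. It remains to compare codes with itineraries.

The $i$-th term of the itinerary determines the $i$-th term of the code. Conversely, the maps $\psi_{v,a}$ preserve grand orbits, so the $(i-1)$-st term of the code determines $a_{C_{i-1}}(p(C_i))$. By (P2) it then determines $\kappa_{C_i}(p(C_i))$. With the $i$-th term of the code, this determines the $i$-th term of the itinerary. Hence two codes are tail equivalent exactly when the itineraries are.

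For the last claim, take $b_v=b_v'$, $\varphi_v=\mathrm{id}$, and the same maps $\psi_{v,a}$ on both sides. The point $\kappa_C(p(C))$ is determined by the label of $p(C)$, so these maps cancel.
\end{proof}

\subsection{The group side}

\begin{prop}\label{prop-group}
Let $\Gamma$ be a geometrically finite Bers boundary group. With any base node, its orbit relation has a presentation over $\GG(\Gamma)$.
\end{prop}

\begin{proof}
For each vertex $v$, choose a circle $C_v$ above it. Its stabilizer $H_v$ acts on the disk it bounds as a non-cocompact lattice. Let $A_v:C_v\to C_v$ be the map given by Proposition \ref{prop-vertex}, and let $\eta_v:C_v\to\T$ be an orientation-preserving conjugacy to $m_{d_v}$. Each $H_v$-orbit of nodes on $C_v$ contains exactly one fixed point of $A_v$. Let $\Phi_v$ be the image of these fixed points under $\eta_v$. It is in bijection with the half-edges at $v$, which defines $\lambda_v$.

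For a circle $C$ above $v$ we shall put $\kappa_C=\eta_v\circ g_C$, where $g_C\in\Gamma$ satisfies
\begin{equation}\label{eq-g}
g_C(C)=C_v,\qquad \eta_v(g_C(p(C)))\in\Phi_v .
\end{equation}
Any such choice gives (P1) and (P2), and gives (P3) for points on circles. To handle the ends we choose equivariantly.

Consider ordered pairs $(p',p)$ of distinct nodes on a common circle. By (K3), $\Gamma$ acts freely on them. So we can choose elements $g(p',p)$ satisfying \eqref{eq-g} for the other circle through $p$, with $p$ as its root, in such a way that
\[
g(\gamma p',\gamma p)=g(p',p)\,\gamma^{-1}\qquad(\gamma\in\Gamma).
\]
If $C$ is a child of $C'$, put $g_C=g(p(C'),p(C))$. For the two circles through the base node, choose $g_C$ arbitrarily.

Let $x,y$ be ends with rays $(C_i)$ and $(B_i)$. If $y=\gamma x$, then $\gamma C_i=B_{i+n}$ for some $n$ and all large $i$. Hence $g_{B_{i+n}}\gamma=g_{C_i}$ for large $i$, and the itineraries are tail equivalent. Conversely,
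\[
g_{C_{i+1}}g_{C_i}^{-1}=g\big(g_{C_i}p(C_i),\,g_{C_i}p(C_{i+1})\big)
\]
is determined by the $i$-th term of the itinerary. So if the itineraries agree eventually after a shift by $n$, the element $g_{B_{i+n}}^{-1}g_{C_i}$ is eventually independent of $i$. It maps $C_i$ to $B_{i+n}$ for all large $i$, and hence $x$ to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If the graphs are isomorphic, apply Propositions \ref{prop-group} and \ref{prop-comb}. Conversely, a homeomorphism of limit sets preserves circles and nodes. Since the group is countable, two circles lie in one orbit exactly when uncountably many points of the first are equivalent to points of the second. So an orbit equivalence induces an isomorphism of the quotient graphs.
\end{proof}

\subsection{The polynomial side}

\begin{prop}\label{prop-poly}
Let $\GG$ be a tree, or a tree with one loop attached, with vertex data in which every $\lambda_v$ is bijective. There is a polynomial $P$, all of whose critical points are periodic, such that $\JJ(P)$ is a tree of circles and the grand orbit relation has a presentation with these data. The label of the base node may be prescribed.
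\end{prop}

\begin{proof}
\textbf{The polynomial.} If $\GG$ is a tree, take $\GG$ with the identity map and local degree $d_v$ at $v$. Otherwise take two copies of $\GG$ minus its loop, and join the two copies of the vertex of the loop by an edge. Let the dynamics be the involution exchanging the copies, with local degree $d_v$ in the first copy and $1$ in the second. In both cases, place the edges at each vertex at the angles $\Phi_v$, and add the midpoint of each edge as a vertex of local degree $1$ with angle $1/2$.

Angles are multiplied by local degrees, and no edge joins two Julia vertices. So this is an expanding abstract Hubbard tree. By Poirier's theorem \cite[Theorem A]{Poi93}, it is realized by a postcritically finite polynomial $P$. All critical points of $P$ are periodic, so $P$ is hyperbolic.

Each half-edge is mapped homeomorphically onto itself by $P^2$. Two distinct periodic Julia points cannot bound an invariant subarc of it \cite[Proposition I.1.18]{Poi93}. So each half-edge is an internal ray landing at the midpoint. Thus the periodic circles meet as the vertices of the Hubbard tree do, two at a time.

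The map $P$ is injective near each point of $\JJ(P)$, so it sends distinct circles through a point to distinct circles. Every circle is eventually periodic. Hence each node lies on exactly two circles, and the nodes are the iterated preimages of the midpoints. They are dense in each circle, and the circles are dense in $\JJ(P)$.

The closed periodic bounded Fatou components have a connected union, which contains all finite critical values. So all its iterated preimages are connected. Therefore $\JJ(P)$ is a tree of circles. The periodic circles and nodes form a finite subtree $\TT_0$, and each $\TT_n=P^{-n}(\TT_0)$ is a finite subtree containing $\TT_0$. Choose the base node in $\TT_0$.

\smallskip\noindent\textbf{The charts.} Call a circle \emph{principal} if it surrounds a critical point. There is one such circle $C_v$ for each vertex of $\GG$. A B\"ottcher coordinate $\eta_v:C_v\to\T$ conjugates the first return map to $m_{d_v}$ and sends the periodic nodes onto $\Phi_v$. For any circle $C$, let $n(C)\geq0$ be least such that $P^{n(C)}(C)$ is a principal circle $C_v$. Put $v(C)=v$ and $\kappa_C=\eta_v\circ P^{n(C)}$. This is a homeomorphism, because $P$ is injective on non-principal circles.

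The subtree $\TT_{n(C)}$ contains $C$ and the base node, so it contains $p(C)$. This gives (P1). The label of a node records its grand orbit. Condition (P2) follows, and so does (P3) for points on circles.

\smallskip\noindent\textbf{The ends.} Let $p$ be a node such that $P(p)$ is not periodic. Then $p\notin\TT_1$, so no circle beyond $p$ lies in $\TT_1$. Hence $P$ is injective on each of these circles, and maps the part of the tree beyond $p$ isomorphically onto one side of $P(p)$. That side misses $\TT_0$, so it is the side beyond $P(p)$. We have shown:
\begin{enumerate}
\item[($*$)] $P$ maps the tree beyond $p$ isomorphically onto the tree beyond $P(p)$, and $\kappa_{P(C)}\circ P=\kappa_C$ for the circles beyond $p$.
\end{enumerate}
Every ray eventually leaves $\TT_1$. So if $x$ is an end, $P(x)$ is an end with a tail equivalent itinerary.

For the converse, we claim that the third entry of an itinerary lies outside $\Phi_{v(C_i)}$ infinitely often. Otherwise, for large $i$, the second and third entries would be distinct points of $\Phi_{v(C_i)}$. The labels of the nodes $p(C_i)$ would then form an infinite path in $\GG$ in which consecutive edges are distinct. A finite tree with at most one loop has no such path.

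Now let $x,y$ be ends, with rays $(C_i)$ and $(B_j)$, whose itineraries agree from the indices $i$ and $j$ on. By the claim we may assume that
\[
q=P^{n(C_i)}(p(C_{i+1}))=P^{n(B_j)}(p(B_{j+1}))
\]
is not periodic. By ($*$), the ends $P^{n(C_i)}(x)$ and $P^{n(B_j)}(y)$ lie beyond $q$ and have the same itinerary from $q$ on. So they coincide. This completes (P3).
\end{proof}

Taking $d_v=|E(v)|+1$ and combining the three propositions proves the implication $(3)\Rightarrow(2)$ of Theorem \ref{thmA}. If $\GG$ is a single loop, the polynomial is $z^2-1$.

\section{Obstructions to orbit equivalence}\label{sec-obs}

\subsection{Geometrically finite groups}

\begin{prop}\label{prop-obs}
Let $\Gamma$ be a geometrically finite Bers boundary group, let $h:\JJ(R)\to\Lambda$ be an orbit equivalence, and put $A=hRh^{-1}$. Then $\GG(\Gamma)$ is a tree with at most one loop attached. If $A$ is of finite type, there is no loop.
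\end{prop}

\begin{proof}
The points $x$ and $A(x)$ lie in one $\Gamma$-orbit, so the number of arcs in (T3) is the same at both. A point where $R$ has local degree $k$ carries at least $k$ times as many arcs as its image. So $R$ has no critical point in $\JJ(R)$, and $A$ is a finite covering of $\Lambda$.

The preimage of a circle is therefore a disjoint union of Jordan curves, that is, of circles. Every circle $C$ occurs in such a preimage, since by (T3) the image of a short arc of $C$ contains an arc of a circle. Thus $A$ acts on $\TT=\TT(\Lambda)$, sending edges to edges.

Choose $0<\delta<\frac12\operatorname{diam}\Lambda$ so that each set of diameter at most $\delta$ is mapped injectively to a set of diameter less than $\frac12\operatorname{diam}\Lambda$. If a limb $L$ at $p$ has diameter at most $\delta$, then $A(L\setminus\{p\})$ is connected, open and closed in $\Lambda\setminus\{A(p)\}$. So $A(L)$ is a limb at $A(p)$, and the opposite limb has diameter greater than $\delta$.

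Some iterate of $A$ maps $L$ onto $\Lambda$, so the iterated images of $L$ cannot all have diameter at most $\delta$. Hence every forward orbit of nodes meets the set of nodes both of whose limbs have diameter greater than $\delta$. That set is finite by Lemma \ref{lem-limbs}. So every node is preperiodic, and only finitely many are periodic.

An iterate of $A$ fixes all periodic nodes and the circles through them. It does not increase distances in $\TT$, so it fixes their convex hull. Hence the periodic nodes form a finite subtree $\TT_0$. The map $A$ acts on $\TT_0$ as an automorphism, and every vertex and edge of $\TT$ lands in $\TT_0$.

Two nodes lie in one $\Gamma$-orbit exactly when they lie in one grand orbit. The same holds for circles. Indeed, by countability, both conditions say that uncountably many points of the first circle are equivalent to points of the second. So $\GG(\Gamma)$ is the quotient of $\TT_0$ by $A$, where an inverted edge becomes a loop.

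An automorphism of a finite tree either fixes a vertex or inverts the central edge. In the first case the quotient is a tree. In the second it is a tree with one loop, and $A$ fixes a node $p$ and exchanges the two circles through it. If $A$ agreed with an element of $\Gamma$ on an arc of one of these circles ending at $p$, that element would fix $p$ and exchange the circles. This contradicts (K3).
\end{proof}

For $R=z^2-1$, the tree $\TT_0$ is a single inverted edge. This justifies the example after Theorem \ref{thmA}.

\subsection{Geometrically infinite groups}
We use two facts about $m_d$.
\begin{enumerate}
\item[(F1)] A compact set that $m_d$ maps injectively into itself is finite \cite[Lemma 18.8]{Mil06}.
\item[(F2)] Let $Z\subset\T$ be finite. If every iterate of $m_d$ is injective on $Z$ and preserves its cyclic order, and the sets $m_d^n(Z)$ are pairwise disjoint and unlinked, then $|Z|\le d$ \cite{Kiw02}.
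\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
Since $\Gamma$ has a parabolic, every component of $\Sigma\setminus\CC$ has a cusp. Take a cusp of a degenerate component, and let $x$ be a corresponding parabolic fixed point. The complementary region of the ending lamination around this cusp lifts to a polygon with infinitely many ideal vertices. By (K2), all of them map to $x$. So $\Lambda\setminus\{x\}$ has infinitely many components.

The point $x$ is not conical. Hence it is a parabolic point for the stabilizer of any quasidisk in (K1) whose boundary contains it, and that quasidisk contains a round disk with $x$ on its boundary. So at most two Jordan curves in $\Lambda$ pass through $x$.

Suppose that $\Lambda$ is homeomorphic to $\JJ=\JJ(R)$, with $x$ corresponding to $z$. Then $\JJ$ is a locally connected continuum. So Fatou components are simply connected with locally connected boundary, and any two are separated by a Jordan curve in $\JJ$ \cite[\S61]{Kur68}. If both have $z$ on their boundary, this curve passes through $z$. Therefore at most four Fatou components have $z$ on their boundary.

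By the plane separation theorem \cite[VI.3]{Why42}, any two components of $\JJ\setminus\{z\}$ are separated by a Jordan curve that meets $\JJ$ only at $z$. Such a curve is a crosscut of a Fatou component. The partition of $\JJ\setminus\{z\}$ that it induces depends only on the prime ends at its two ends. It follows that some Fatou component $U$ has infinitely many prime ends landing at $z$.

The maps induced by $R$ on prime ends are finite-to-one, so this property passes to $R(U)$ and $R(z)$. By Sullivan's theorem we may pass to forward images and to an iterate, and assume the following: $R(U)=U$, the orbit of $z$ contains no critical point, and $z$ is fixed or has infinite orbit. A Siegel disk with locally connected boundary is a Jordan domain \cite[\S18]{Mil06}. So $U$ is an attracting or parabolic basin, and $R$ acts on its prime ends by a map conjugate to some $m_d$ with $d\geq2$.

Let $Z_n$ be the compact set of prime ends landing at $R^n(z)$. As $R$ is a local homeomorphism there, $m_d:Z_n\to Z_{n+1}$ is injective and preserves cyclic order. If $z$ is fixed, the infinite set $Z_0$ contradicts (F1). Otherwise the $Z_n$ are pairwise disjoint and unlinked, and any $d+1$ points of $Z_0$ contradict (F2).
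\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
Here $\Sigma$ is closed and degenerate, so $\Lambda$ is a dendrite. Its cut points are dense, and the arc joining two of them consists of cut points.

By (K2), the fibre over a cut point is the finite set of ideal points of a leaf or of a polygon. If a non-trivial element fixed the cut point, a power of it would fix the endpoints of a leaf. But an ending lamination has no closed leaf. So cut points have trivial stabilizers.

Let $A:\Lambda\to\Lambda$ be continuous, with $A(x)\in\Gamma x$ for all $x$. On an arc of cut points, the closed sets $\{A=\gamma\}$, $\gamma\in\Gamma$, form a countable partition. By Sierpi\'nski's theorem \cite[\S47]{Kur68}, only one of them is non-empty. Hence $A$ equals a single $\gamma\in\Gamma$ on all cut points, and so everywhere.

The grand orbit of a cut point under $A$ is then its $\langle\gamma\rangle$-orbit, which is smaller than its $\Gamma$-orbit. This proves the first claim. For the second, an orbit equivalence conjugates the other group into $\Gamma$, by what we have just shown. The resulting subgroup has the same orbit as $\Gamma$ at a cut point, so it equals $\Gamma$.
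\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We proved $(3)\Rightarrow(2)$ in Section \ref{sec-comb}, and $(2)\Rightarrow(1)$ is trivial. Theorem \ref{thmD} and Proposition \ref{prop-obs} give $(1)\Rightarrow(3)$.
\end{proof}

\section{Mateability of groups of compact type}\label{sec-mate}

The necessity in Theorem \ref{thmC} follows from Theorem \ref{thmA} and Proposition \ref{prop-obs}. For the rest, let $\Gamma$ be geometrically finite with $\GG(\Gamma)$ a tree.

\subsection{The map and its canonical extension}
In the presentation of Proposition \ref{prop-group}, each $\lambda_v$ is now bijective. Let $P$ be the polynomial given by Proposition \ref{prop-poly} for the same vertex data, and put $D=\deg P$. Proposition \ref{prop-comb} gives an orbit equivalence $h:\JJ(P)\to\Lambda$ that respects the charts. Put $A=hPh^{-1}$.

If $C$ is a non-principal circle of $\JJ(P)$, then $\kappa_{P(C)}\circ P=\kappa_C$. So on $h(C)$ the map $A$ is the single element $g_{h(P(C))}^{-1}\,g_{h(C)}$ of $\Gamma$. If $C$ is principal, then on $h(C)$ we have $A=g_{h(C)}^{-1}A_v\,g_{h(C)}$, where $v=v(C)$. Thus $A$ is of finite type.

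Put $K(\Gamma)=\Chat\setminus\Omega_\infty$. The \emph{canonical extension} $\widehat A$ applies each element of $\Gamma$ above to the disk bounded by its circle. On the finitely many principal circles, it applies each piece to the hyperbolic half-plane over its arc, as in \cite[Definition 2.6]{MM23}. So $\widehat A$ is defined on $K(\Gamma)$ minus one ideal polygon for each vertex. It is continuous because the diameters of the disks tend to zero.

The preimages of the nodes under the Carath\'eodory loop are dense, and their cyclic order can be read off from the tree and the oriented circles. Since $h$ preserves the orientation of each circle, it lifts to a homeomorphism $\tilde h$ between the circles of prime ends. So the Cannon--Thurston map composed with $\tilde h$ semi-conjugates $z^D$ to $A$.

\subsection{The conformal mating}
Let $Q\in\HH_D$, with filled Julia set $\KK(Q)$. As in \cite[Definition 2.15]{MM23}, a \emph{conformal mating} of $\widehat A$ and $Q$ is a continuous map $F$, holomorphic in the interior of its domain, together with continuous maps $\mathfrak X_\Gamma:K(\Gamma)\to\Chat$ and $\mathfrak X_Q:\KK(Q)\to\Chat$. These maps are conformal on the interiors, their images cover the sphere, and they semi-conjugate $\widehat A$ and $Q$ to $F$. They make only the identifications generated by gluing $\JJ(Q)$ to $\Lambda$ along their parametrizations by $z^D$, with one orientation reversed.

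\begin{proof}[Proof of Theorem \ref{thmC}]
It remains to construct $F$. We use the David surgery of \cite[Theorem 7.18]{MM23}. The map $A_v$ is mateable, so the conjugacy from $z^{d_v}$ to $A_v$ extends to a David homeomorphism of the disk \cite[Proposition 2.17]{MM23}.

Extend $h$ over the Fatou component bounded by a circle $C$, with $v=v(C)$, as the composition of five maps: $P^{n(C)}$, the B\"ottcher coordinate, this David homeomorphism, the Riemann map of the disk chosen for $v$ in Proposition \ref{prop-group}, and $g_{h(C)}^{-1}$. This gives a homeomorphism $\hat h:\KK(P)\to K(\Gamma)$. Outside the principal components it conjugates $P$ to $\widehat A$.

The dynamics of $Q$ on $\JJ(Q)$ is quasisymmetrically conjugate to $z^D$. So there is a quasiconformal map $\rho$ from the basin of infinity of $P$ onto $\operatorname{int}\KK(Q)$, whose inverse extends continuously and semi-conjugates $Q|_{\JJ(Q)}$ to $P|_{\JJ(P)}$. Define a continuous map $\widetilde F$ as $\hat h^{-1}\widehat A\hat h$ on the part of $\KK(P)$ where this makes sense, and as $\rho^{-1}Q\rho$ outside $\KK(P)$. Let $\mu$ be the pullback of the standard complex structure by $\hat h$ and $\rho$. It is defined almost everywhere, since $\JJ(P)$ has zero area, and it is $\widetilde F$-invariant.

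The coefficient $\mu$ is bounded away from $1$ on the basin of infinity. It satisfies the David condition on the principal components, because these are John domains \cite[Proposition 2.5]{LMMN}. Every other bounded component is mapped conformally onto a principal one by an iterate of $P$ that preserves $\mu$. These iterates have uniformly bounded distortion by Koebe's theorem, since the postcritical set lies inside the principal components. So in each such component, the proportion of area where $|\mu|\ge1-\epsilon$ is at most a fixed multiple of the proportion in the principal one. Summing over the components shows that $\mu$ is a David coefficient on $\Chat$.

Let $\xi$ be a David homeomorphism that integrates $\mu$ \cite[Theorem 20.6.2]{AIM09}. Put
\[
F=\xi\widetilde F\xi^{-1},\qquad \mathfrak X_\Gamma=\xi\circ\hat h^{-1},\qquad \mathfrak X_Q=\xi\circ\rho^{-1}.
\]
By the factorization theorem for David maps \cite[Theorem 20.4.19]{AIM09}, the last two maps are conformal on the interiors. Hence $F$ is holomorphic in the interior of its domain, away from $\xi(\JJ(P))$.

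The set $\JJ(P)$ bounds a John domain, so it is removable for $W^{1,1}$ functions \cite{JS00}. Its David image is therefore locally conformally removable \cite[Theorem 2.7]{LMMN}. As $F$ is a local homeomorphism along this set, $F$ is holomorphic throughout the interior of its domain. The semi-conjugacies and the identifications hold by construction.
\end{proof}

\begin{rmk}\label{rmk-interior}
Every group inside a Bers slice is orbit equivalent to a power map. For punctured $\Sigma$ this is due to \cite{LMM26b}, and it also follows from Proposition \ref{prop-vertex}. For closed $\Sigma$, pinch one separating curve and use $\tilde h$. Away from the preimages of nodes, both Carath\'eodory loops are injective, so $\tilde h$ carries grand orbits to $\Gamma_0$-orbits. On each side, the preimages of nodes form two orbits, distinguished by the vertex that the loop leaves when it crosses the node. The map $\tilde h$ matches these as well.
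\end{rmk}

We close with a question. When exactly one pinched curve is non-separating, Theorem \ref{thmC} shows that the map $hRh^{-1}$ is never of finite type. Can such a group still be mated conformally with a polynomial through an orbit equivalence, using countably many M\"obius pieces?

\begin{thebibliography}{LMM26b}

\bibitem[AIM09]{AIM09} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[Ber70]{Ber70} L. Bers, On boundaries of Teichm\"uller spaces and on Kleinian groups I, \emph{Ann. of Math.} 91 (1970), 570--600.

\bibitem[Bon86]{Bon86} F. Bonahon, Bouts des vari\'et\'es hyperboliques de dimension 3, \emph{Ann. of Math.} 124 (1986), 71--158.

\bibitem[BS79]{BS79} R. Bowen and C. Series, Markov maps associated with Fuchsian groups, \emph{Publ. Math. IH\'ES} 50 (1979), 153--170.

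\bibitem[BL20]{BL20} S. Bullett and L. Lomonaco, Mating quadratic maps with the modular group II, \emph{Invent. Math.} 220 (2020), 185--210.

\bibitem[BP94]{BP94} S. Bullett and C. Penrose, Mating quadratic maps with the modular group, \emph{Invent. Math.} 115 (1994), 483--511.

\bibitem[Fat29]{Fat29} P. Fatou, \emph{Notice sur les travaux scientifiques de M. P. Fatou}, Paris, 1929.

\bibitem[FW03]{FW03} D. Fisher and K. Whyte, When is a group action determined by its orbit structure?, \emph{Geom. Funct. Anal.} 13 (2003), 1189--1200.

\bibitem[Fra84]{Fra84} J. Franks, Flow equivalence of subshifts of finite type, \emph{Ergodic Theory Dynam. Systems} 4 (1984), 53--66.

\bibitem[JS00]{JS00} P. Jones and S. Smirnov, Removability theorems for Sobolev functions and quasiconformal maps, \emph{Ark. Mat.} 38 (2000), 263--279.

\bibitem[Kiw02]{Kiw02} J. Kiwi, Wandering orbit portraits, \emph{Trans. Amer. Math. Soc.} 354 (2002), 1473--1485.

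\bibitem[Kur68]{Kur68} K. Kuratowski, \emph{Topology II}, Academic Press, 1968.

\bibitem[LLM22]{LLM22} R. Lodge, Y. Luo and S. Mukherjee, Circle packings, kissing reflection groups and critically fixed anti-rational maps, \emph{Forum Math. Sigma} 10 (2022), e3.

\bibitem[LMM26a]{LMM26a} Y. Luo, M. Mj and S. Mukherjee, Universality of the Basilica, arXiv:2601.13553.

\bibitem[LMM26b]{LMM26b} Y. Luo, M. Mj and S. Mukherjee, Mateability of Fuchsian lattices with polynomials, and failure of algebraicity, arXiv:2611.25006.

\bibitem[LMMN]{LMMN} M. Lyubich, S. Merenkov, S. Mukherjee and D. Ntalampekos, David extension of circle homeomorphisms, welding, mating, and removability, \emph{Mem. Amer. Math. Soc.} (2025). Numbering as quoted in \cite{MM23}.

\bibitem[Mas70]{Mas70} B. Maskit, On boundaries of Teichm\"uller spaces and on Kleinian groups II, \emph{Ann. of Math.} 91 (1970), 607--639.

\bibitem[Mil06]{Mil06} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

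\bibitem[Mj14]{Mj14} M. Mj, Cannon--Thurston maps for surface groups, \emph{Ann. of Math.} 179 (2014), 1--80; Ending laminations and Cannon--Thurston maps, \emph{Geom. Funct. Anal.} 24 (2014), 297--321.

\bibitem[MM23]{MM23} M. Mj and S. Mukherjee, Combining rational maps and Kleinian groups via orbit equivalence, \emph{Proc. Lond. Math. Soc.} 126 (2023), 1740--1809; arXiv:2103.00835.

\bibitem[Poi93]{Poi93} A. Poirier, On postcritically finite polynomials, part two: Hubbard trees, arXiv:math/9307235. See also Hubbard trees, \emph{Fund. Math.} 208 (2010), 193--248.

\bibitem[Sul85]{Sul85} D. Sullivan, Quasiconformal homeomorphisms and dynamics I, \emph{Ann. of Math.} 122 (1985), 401--418.

\bibitem[Why42]{Why42} G. T. Whyburn, \emph{Analytic topology}, American Mathematical Society, 1942.

\end{thebibliography}

\end{document}
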